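\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\bb}{\mathbf b}

\title{Optimal density and weighted equidistribution\\ in heterogeneous chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hetero-chaos baker maps are piecewise linear maps whose 1-unstable and 2-unstable periodic points are both dense. For all parameters we find, up to a constant factor, the largest hole left by the periodic points of either kind and period $n$. We then weight these points by a H\"older potential. Each kind equidistributes to an ergodic measure of full support if it outweighs the neutral periodic points. It does so with no such condition if the potential depends weakly enough on the central coordinate. It follows that every H\"older function on the Dyck shift has at most two ergodic equilibrium states. Some hypothesis is needed: we construct a Lipschitz potential with uncountably many ergodic equilibrium states, for which the weighted periodic points of neither kind converge.
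\end{abstract}

\section{Introduction}
Think of periodic orbits as probes placed in a chaotic system. In a mixing uniformly hyperbolic system they are dense, and much more is true. If they are weighted by a H\"older function, then they spread out according to the unique equilibrium state of that function \cite{Bo74}. In a heterogeneous system the probes come in several kinds, with different numbers of unstable directions. One may ask how finely each kind fills the space, and what it measures when weighted.

Saiki, Takahasi and Yorke \cite{STY} studied two piecewise linear models, the 2D-HC and 3D-HC maps. Their main theorem says that these maps are {\bf hetero-chaotic}: there is a dense trajectory, and the 1-unstable and the 2-unstable periodic points are both dense. Takahasi and Yamamoto \cite{TY} placed the maps in a family and identified its symbolic dynamics with the Dyck shift; see also Bruin and Petti \cite{BP}. Like that shift \cite{Kr}, each map has exactly two ergodic measures of maximal entropy \cite{STYY}. Mixing rates are studied in \cite{T1,AB,LT}.

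The strongest results on periodic points known to us are due to Takahasi. He proved that the \emph{unweighted} periodic points of the two kinds equidistribute to the two measures of maximal entropy \cite{T2}. He also proved a large deviation principle for the periodic points of the Dyck shift \cite{T3}. Both proofs use Krieger's embeddings of full shifts. These embeddings do not extend continuously to the full shifts, so they do not reduce a general H\"older weight to the classical theory. Kucherenko, Schmoll and Wolf \cite{KSW} note that the Dyck shift is also out of reach of their uniqueness criterion for equilibrium states.

In this paper we obtain the optimal rate of density, and we decide whether equidistribution holds for all H\"older weights.

\subsection{Hetero-chaos baker maps}
Fix $M\ge2$ and $a,b\in(0,1/M)$. For $i\in I=\{0,\dots,M-1\}$ put
\[A_i=[ia,(i+1)a)\times[0,1]^2,\qquad B_i=[Ma,1]\times[0,1]\times[\tfrac iM,\tfrac{i+1}M),\]
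with the face $z=1$ included in $B_{M-1}$. Define $F\colon[0,1]^3\to[0,1]^3$ by
\[F(x,y,z)=\begin{cases}\big(\frac{x-ia}{a},\ (1-Mb)y,\ \frac{z+i}{M}\big)&\text{on }A_i,\\[1mm]
\big(\frac{x-Ma}{1-Ma},\ 1-Mb+ib+by,\ Mz-i\big)&\text{on }B_i.\end{cases}\]
The 3D-HC map is the case $(M,a,b)=(2,\frac13,\frac16)$. Forgetting $y$ gives the 2D-HC map.

We consider points with $F^n(p)=p$ whose orbits stay in the interiors of the boxes. Such a point is {\bf 1-unstable}, {\bf 2-unstable} or {\bf neutral} according as $F^n$ contracts, expands or preserves length in the $Z$ direction. We denote the three sets by $\Per_{1,n}$, $\Per_{2,n}$ and $\Per_{0,n}$.

\subsection{Optimal density}
Set
\[x_A=\frac{-1}{\log a},\quad x_B=\frac{-1}{\log(1-Ma)},\quad y_A=\frac{-1}{\log(1-Mb)},\quad y_B=\frac{-1}{\log b},\quad z_*=\frac1{\log M}.\]
With $x_*=\max\{x_A,x_B\}$ and $y_*=\max\{y_A,y_B\}$, define
\begin{align*}
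\gamma_1&=\max\{x_*+2y_B+z_*,\ 2x_B+2y_B,\ x_*+y_A\},\\
\gamma_2&=\max\{y_*+2x_A+z_*,\ 2y_A+2x_A,\ y_*+x_B\}.
\end{align*}

\begin{theorem}[Optimal density]\label{thm:density}
There is $C\ge1$ such that for $k=1,2$ and all large $n$,
\[C^{-1}e^{-n/\gamma_k}\le\max_{p\in[0,1]^3}\dist(p,\Per_{k,n})\le Ce^{-n/\gamma_k}.\]
The same holds for the map of the square, with $y_A$ and $y_B$ replaced by $0$.
\end{theorem}

For the 3D-HC map, $e^{-1/\gamma_1}\approx0.750$ and $e^{-1/\gamma_2}\approx0.862$. We prove Thm.~\ref{thm:density} in Sec.~\ref{sec:density}.

\subsection{Weighted periodic points}
We say $\phi\colon[0,1]^3\to\mathbb R$ is a {\bf potential} if there are $K,L\ge0$ and $\delta\in(0,1]$ such that $|\phi|\le K$ and, within each box,
\[|\phi(x,y,z)-\phi(x',y',z')|\le K(|x-x'|^\delta+|y-y'|^\delta)+L|z-z'|^\delta.\]
Write $S_n\phi=\sum_{t<n}\phi\circ F^t$. For $k=1,2$ put
\[Z_{k,n}=\sum_{p\in\Per_{k,n}}e^{S_n\phi(p)},\qquad \mu_{k,n}=\frac1{Z_{k,n}}\sum_{p\in\Per_{k,n}}e^{S_n\phi(p)}\delta_p,\qquad P_k=\lim_{n\to\infty}\frac1n\log Z_{k,n}.\]
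Neutral points come in segments, so we count them in planes of constant height:
\[P_0=\limsup_{n\to\infty}\frac1n\log\sup_z\sum_{p\in\Per_{0,n}\cap([0,1]^2\times\{z\})}e^{S_n\phi(p)}.\]
We will see that the limits $P_1,P_2$ exist and are at least $P_0$.

\begin{theorem}[Equidistribution]\label{thm:equi}
There is $L_0=L_0(M,a,b,\delta,K)>0$ with the following property. Let $k\in\{1,2\}$, and assume $P_k>P_0$ or $L\le L_0$. Then $\mu_{k,n}$ converges weak* to an ergodic $F$-invariant measure $\mu_k$ of full support. For all continuous $\psi$ and $\varepsilon>0$,
\[\limsup_{n\to\infty}\frac1n\log\mu_{k,n}\Big\{\Big|\frac1nS_n\psi-\int\psi\,d\mu_k\Big|>\varepsilon\Big\}<0.\]
The Lyapunov exponent of $\mu_k$ in the $Z$ direction is zero if $P_k=P_0$. Otherwise it is negative for $k=1$ and positive for $k=2$.
\end{theorem}

The case $\phi=0$ gives the main theorem of \cite{STY} and the convergence proved in \cite{T2}. The equality $P_k=P_0$ is not exceptional. If $\phi=0$ on the $A_i$ and $\phi=t$ on the $B_i$, a binomial count shows that $P_1=P_0$ for all $t\ge\log M$. Hyperbolic periodic points then equidistribute to a non-hyperbolic measure.

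We prove Thm.~\ref{thm:equi} in Sec.~\ref{sec:equi}. The difficult case is $P_k=P_0$. There the key tool is the insertion of a neutral orbit segment into an arbitrary orbit. This is related to the Gibbs properties of replaceable words in \cite{Me,GP,He}. We combine it with Patterson's averaging \cite{Pa} and with a differential inequality of the kind used by Aizenman and Newman \cite{AN} in percolation and by Gou\"ezel and Lalley \cite{GL} for random walks.

\subsection{Equilibrium states}
An {\bf equilibrium state} of $\phi$ maximizes $h(\mu)+\int\phi\,d\mu$ among the $F$-invariant probability measures that vanish on the boundaries of the boxes.

\begin{theorem}\label{thm:eq}
Put $P=\max\{P_1,P_2\}$, and assume $P>P_0$ or $L\le L_0$. Then the ergodic equilibrium states of $\phi$ are exactly the $\mu_k$ with $P_k=P$. Moreover, every H\"older function on the Dyck shift has at most two ergodic equilibrium states, and they have full support.
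\end{theorem}

\subsection{A potential that traps orbits}
It is natural to expect that these theorems hold for every potential. They do not, even for the 3D-HC map.

\begin{theorem}\label{thm:counter}
Let $M=2$. There is a potential, equal on each box to a Lipschitz function of $z$, that has uncountably many ergodic equilibrium states, and for which neither $(\mu_{1,n})_n$ nor $(\mu_{2,n})_n$ converges.
\end{theorem}

We prove this in Sec.~\ref{sec:counter}. We do not know a criterion that decides convergence when $P_k=P_0$ and $L$ is large.

\section{Establishing optimal density}\label{sec:density}
In Sec.~\ref{sec:stacks} we set up a coding that keeps track of the $Z$ coordinate. In Secs.~\ref{sec:upper} and \ref{sec:lower} we prove the two bounds in Thm.~\ref{thm:density}.

\subsection{Stacks and words}\label{sec:stacks}
A {\bf stack} is a sequence $\zeta\in I^{\mathbb N}$. The letter $\alpha_i$ pushes the digit $i$, that is, $\zeta\mapsto i\zeta$. The letter $\beta_i$ pops it, $i\zeta\mapsto\zeta$, and does not apply to other stacks. Words act from left to right. The {\bf height} $H(w)$ of a word $w$ is its number of $\alpha$'s minus its number of $\beta$'s. We write $H_t$ for the height of the first $t$ letters.

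We say $w$ is {\bf rising} if it applies to every stack. This means that each $\beta_i$ is matched, as a closing bracket, with an earlier $\alpha_i$ in $w$. Such a word acts by $\zeta\mapsto v\zeta$ with $|v|=H(w)$. A {\bf Dyck word} is a rising word of height $0$. It is {\bf prime} if it is non-empty and $H_t>0$ for $0<t<|w|$.

Let $X$ be the space of sequences $\xi=(\omega_t,\zeta_t)_{t\in\mathbb Z}$ in which the letter $\omega_t$ sends $\zeta_t$ to $\zeta_{t+1}$, and let $T$ be the shift. The sequences $(\omega_t)$ that occur form the {\bf Dyck shift}. A point of $X$ is specified by three independent data:
\begin{itemize}
\item[$\circ$] its {\bf future} $\omega_0\omega_1\cdots$, with the indices of the $\beta$'s erased;
\item[$\circ$] its {\bf past} $\omega_{-1}\omega_{-2}\cdots$, with the indices of the $\alpha$'s erased;
\item[$\circ$] its stack $\zeta_0$.
\end{itemize}
Let $\alpha_i$ stand for $A_i$ and $\beta_i$ for $B_i$. Then these data are expansions of $x$, $y$ and $z$, the last in base $M$. This defines a continuous surjection $\pi\colon X\to[0,1]^3$. Prescribing one more $\alpha$ or $\beta$ in the future shrinks the $x$ interval by $e^{-1/x_A}$ or $e^{-1/x_B}$. The same holds for the past, with $y_A$ and $y_B$.

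A two-sided orbit in the interiors of the boxes lifts to $X$: take its itinerary and the expansions of $z$ that do not end in $(M-1)^\infty$. We say $\xi$ is {\bf regular} if both types of letter occur infinitely often in both directions and $\zeta_0$ ends neither in $0^\infty$ nor in $(M-1)^\infty$. A regular point is the lift of its image.

Let $\Fix_{1,n}$ and $\Fix_{2,n}$ be the sets of fixed points of $T^n$ whose word $\omega_0\cdots\omega_{n-1}$ has positive and negative height, respectively. A point of $\Fix_{1,n}$ has a shift whose word is rising: start at a time of least height. The stack at that time is periodic. It follows that $\Per_{1,n}$ lifts exactly to the regular points of $\Fix_{1,n}$. Every word of length $n$ and positive height in the letters $\alpha_i,\beta$ determines a unique point of $\Fix_{1,n}$. Indeed, repeat it periodically and give each $\beta$ the index of the matching $\alpha$.

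The {\bf time reversal} $\iota$ sends $(\omega_t,\zeta_t)$ to $(\bar\omega_{-1-t},\zeta_{-t})$, where the bar exchanges $\alpha_i$ and $\beta_i$. It conjugates $T$ to $T^{-1}$ and preserves regularity. It exchanges $\Fix_{1,n}$ with $\Fix_{2,n}$, and the future with the past. Hence it suffices to treat $k=1$.

\subsection{Construction of periodic points}\label{sec:upper}
Let $\xi\in X$ and $\Lambda>0$. Take the shortest initial parts $u,v,s$ of its future, past and stack whose intervals have length at most $e^{-\Lambda}$. Let $u_A,u_B,v_A,v_B$ count the letters of each type in $u$ and $v$. Then
\begin{equation}\label{eq:lp}
\frac{u_A}{x_A}+\frac{u_B}{x_B},\quad\frac{v_A}{y_A}+\frac{v_B}{y_B},\quad\frac{|s|}{z_*}\ \le\ \Lambda+O(1).
\end{equation}
Put $\hat v=\omega_{-|v|}\cdots\omega_{-1}$ and $l=v_B+\max\{0,|s|-v_A\}$. Let $w$ be the word of $l$ letters that pushes the first $l$ digits of $\zeta_{-|v|}$. Consider the periodic word
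\[u\ \alpha_0\beta\ \alpha_0\alpha_1\ \alpha_0^m\ w\ \hat v,\qquad m\ge\max\big\{0,\ u_B-\max\{v_A,|s|\}\big\}.\]
We have $l\ge v_B$ and $l+H(\hat v)=\max\{v_A,|s|\}$. So the height never falls below the level reached after $\alpha_0\alpha_1$. These two letters are never matched, and we obtain a regular 1-unstable periodic point. Its three data begin with $u,v,s$.

By varying $m$ we obtain every period
\[n\ge|u|+2v_B+\max\{v_A,|s|,u_B\}+4.\]
By \eqref{eq:lp}, the right side is at most
\[\max\big\{x_*+\max\{y_A,2y_B\},\ x_*+2y_B+z_*,\ \max\{x_A,2x_B\}+2y_B\big\}\Lambda+O(1)\le\gamma_1\Lambda+O(1).\]
Taking $\Lambda=n/\gamma_1-O(1)$ proves the upper bound.

\subsection{Boxes without periodic points}\label{sec:lower}
We give three cylinders whose images are boxes with all sides at least $ce^{-\Lambda}$. A {\bf run} is a maximal string of consecutive letters of the same type. In an $n$-periodic sequence, runs of different lengths occupy disjoint residues modulo $n$. Below, the integers $i\ne j$ and $l$ are within $2$ of the stated values.

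(i) Let $\omega_{-j-1}\cdots\omega_{-1}=\alpha\beta_1^j$ with $j\approx y_B\Lambda$, and let $\zeta_0$ begin with $1^l0$, where $l\approx z_*\Lambda$. Let the future begin with $\alpha_0^i$ if $x_*=x_A$ and with $\alpha_0\beta^i\alpha_0$ otherwise, where $i\approx x_*\Lambda$. Then $\zeta_{-j}$ begins with $1^{j+l}0$.

For a point of $\Fix_{1,n}$, the stack $\zeta_{-j}$ consists of digits pushed by distinct letters of the preceding period, followed by digits that repeat earlier ones. Its first $0$ must lie in the first part. So a period contains at least $j+l$ letters $\alpha_1$, and $n\ge i+2j+l$.

(ii) Prescribe a run of $i\approx x_B\Lambda$ letters $\beta$ in the future, and a run of $j\approx y_B\Lambda$ letters $\beta$ in the past. Positive height forces $n>2(i+j)$.

(iii) Prescribe a run of $i\approx x_*\Lambda$ letters in the future, of the type that attains $x_*$. Prescribe a run of $j\approx y_A\Lambda$ letters $\alpha$ in the past. Then $n\ge i+j$.

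Thus for $\Lambda=n/\gamma_1+O(1)$, the interior of one of these boxes misses $\Per_{1,n}$. For the map of the square, omit the conditions on the past in both subsections. After time reversal, omit those on the future instead. This proves Thm.~\ref{thm:density}.\qed

\section{Establishing equidistribution}\label{sec:equi}
This section proves Thms.~\ref{thm:equi} and \ref{thm:eq}. In Sec.~\ref{sec:weights} we reduce them to the differentiability of $P_1$. We treat the case $P_1>P_0$ in Sec.~\ref{sec:gap}, and the case $P_1=P_0$ in Secs.~\ref{sec:marked} and \ref{sec:insertion}.

\subsection{Weights and pressures}\label{sec:weights}
We work with functions $\phi$ on $X$ such that, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:holder}
|\phi|\le K,\qquad|\phi(\xi)-\phi(\xi')|\le K\theta^m+L\theta^l
\end{equation}
whenever $\omega_t=\omega_t'$ for $|t|<m$ and $\zeta_0,\zeta_0'$ share their first $l$ digits. Here $0\le m,l\le\infty$. A potential lifts to such a function, with a larger $K$, if we use its continuous extension to the closure of the box $\omega_0$. A H\"older function on the Dyck shift satisfies \eqref{eq:holder} with $L=0$. Time reversal replaces $\phi$ by $\phi^*=\phi\circ T^{-1}\circ\iota$, which has constants $2K$ and $L/\theta$.

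Suppose $w$ applies to $\zeta$. Let $\xi$ have stack $\zeta$, future $w\alpha_0^\infty$ and past $\alpha^\infty$, and put $W(w,\zeta)=e^{S_{|w|}\phi(\xi)}$. This is continuous in $\zeta$. Any other $\xi$ with the same stack and initial word gives the same value up to a factor bounded in terms of $K,\theta$. Hence
\begin{equation}\label{eq:mult}
W(uw,\zeta)\asymp W(u,\zeta)\,W(w,\zeta'),\qquad\text{where $u$ sends $\zeta$ to $\zeta'$}.
\end{equation}
In particular, inserting a Dyck word multiplies the weight by the weight of that word, up to a bounded factor. If $w$ is rising and $\zeta,\zeta'$ share their first $l$ digits, then
\begin{equation}\label{eq:dist}
W(w,\zeta')\le Ce^{L\theta^lV(w)}W(w,\zeta),\qquad V(w)=\sum_{t=0}^{|w|}\theta^{H_t}\le|w|+1.
\end{equation}
The constants in \eqref{eq:mult} and \eqref{eq:dist} do not depend on $L$.

Let $\mathcal R_n$ and $\mathcal D_n$ be the sets of rising words and Dyck words of length $n$. Let $Z_{k,n}$ be the sum of $e^{S_n\phi}$ over the regular points of $\Fix_{k,n}$.

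\begin{lemma}\label{lem:press}
{\rm(a)} The sums $Z_{1,n}$, $\sum_{\Fix_{1,n}}e^{S_n\phi}$, $\sum_{\mathcal R_n}\inf_\zeta W$ and $\sum_{\mathcal R_n}\sup_\zeta W$ have a common exponential growth rate $P_1$.

{\rm(b)} The sums $\sup_\zeta\sum_{\mathcal D_n}W$ and $\sum_{\mathcal D_n}\sup_\zeta W$ have the same upper growth rate $P_0\le\min\{P_1,P_2\}$. For a potential, it agrees with the earlier definition.

{\rm(c)} The topological pressure of $(X,T,\phi)$ is $\max\{P_1,P_2\}$. The entropy of an invariant measure equals that of its letter process, and so is upper semicontinuous.
\end{lemma}
\begin{proof}
(a) Denote the last two sums by $\underline m_n$ and $\overline m_n$. By \eqref{eq:mult}, $\underline m_n$ is supermultiplicative up to a constant, so it has a growth rate. Prefix each $w$ by $l$ letters that push the first $l$ digits of a stack maximizing $W(w,\cdot)$. By \eqref{eq:dist}, $\overline m_n\le C_le^{L\theta^ln}\underline m_{n+l}$. As $l$ is arbitrary, the two rates agree.

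Shifting to a rising word gives $\sum_{\Fix_{1,n}}e^{S_n\phi}\le Cn\overline m_n$. The periodic words $\alpha_0\alpha_1\alpha_0\beta_0w$ with $w\in\mathcal R_{n-4}$ give $Z_{1,n}\ge c\,\underline m_{n-4}$.

(b) Divide the stacks into $M^l$ cylinders and use \eqref{eq:dist}. This shows that the two rates agree. The inequality follows from $\mathcal D_n\subset\mathcal R_n$ and time reversal.

A neutral periodic point with stack $\zeta$ has a shift whose word is Dyck and whose stack is $\zeta$ with at most $n$ digits removed. So the earlier sum is at most $Cn^2\sup_\zeta\sum_{\mathcal D_n}W$. Conversely, each non-empty Dyck word gives a regular neutral point over each stack that is not eventually constant. Such stacks are dense.

(c) Let $\mathcal P_l$ be the partition by $(\omega_t)_{|t|<l}$ and the first $l$ digits of $\zeta_0$. Let $t\in[0,n]$ be a time of least height. An atom of $\bigvee_{j<n}T^{-j}\mathcal P_l$ is determined by the word $\omega_0\cdots\omega_{n-1}$, by at most $2l$ further letters, and by $l$ digits of $\zeta_t$. So each word gives at most $C_l$ atoms, which proves the claim on entropy.

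The word splits at $t$ into a reversed rising word and a rising word. Hence the pressure is at most $\max\{P_1,P_2\}$. Distinct points of $\Fix_{k,n}$ have distinct words, which gives the opposite inequality.
\end{proof}

\begin{proposition}[Differentiability]\label{prop:diff}
There is $L_0=L_0(M,\theta,K)>0$ such that the following holds if $P_1>P_0$ or $L\le L_0$. There is an ergodic $T$-invariant probability measure $\mu$ of full support, carried by regular points, such that
\[\frac d{dt}P_1(\phi+t\psi)\Big|_{t=0}=\int\psi\,d\mu\qquad\text{for every locally constant }\psi.\]
The mean height $\int H(\omega_0)\,d\mu$ is positive if $P_1>P_0$, and zero if $P_1=P_0$.
\end{proposition}

\begin{proof}[Proof of Thms.~\ref{thm:equi} and \ref{thm:eq}, given Prop.~\ref{prop:diff}]
The total weight of the points of $\Fix_{1,n}$ with $S_n\psi>n(\int\psi\,d\mu+\varepsilon)$ has growth rate at most
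\[P_1(\phi+t\psi)-t\Big(\int\psi\,d\mu+\varepsilon\Big),\qquad t>0.\]
For small $t$ this is less than $P_1$. The same applies to $-\psi$, and by uniform approximation to all continuous functions on $X$. This is the exponential estimate. It implies convergence, since $\mu_{1,n}$ is invariant.

Put $\mu_1=\pi_*\mu$. Its exponent in the $Z$ direction is $-\log M$ times the mean height. Time reversal gives $\mu_2$, after decreasing $L_0$. This proves Thm.~\ref{thm:equi}.

We now regard $\mu_k$ as a measure on $X$. The hypothesis of Thm.~\ref{thm:eq} makes it available whenever $P_k=P$. For such $k$, convexity gives $P(\phi+\psi)\ge P(\phi)+\int\psi\,d\mu_k$. When entropy is finite and upper semicontinuous, a measure with this property is an equilibrium state \cite[Theorem~9.15]{Wa}.

Conversely, an equilibrium state $\nu$ satisfies $P(\phi+t\psi)\ge P(\phi)+t\int\psi\,d\nu$. By Lem.~\ref{lem:press}(c),
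\[\int\psi\,d\nu\le\max_{k\colon P_k=P}\int\psi\,d\mu_k\qquad\text{for every locally constant }\psi.\]
By the Hahn--Banach theorem, $\nu$ is a convex combination of these $\mu_k$.

Invariant measures on the cube that vanish on the boundaries lift isomorphically to $X$, and the $\mu_k$ are such lifts. Invariant measures on the Dyck shift lift to $X$ with the same entropy. Both assertions of Thm.~\ref{thm:eq} follow.
\end{proof}

In the rest of this section we prove Prop.~\ref{prop:diff}. We fix $\psi$ and write $p(t)=P_1(\phi+t\psi)$. This function is convex.

\subsection{Blocks: the case $P_1>P_0$}\label{sec:gap}
Let $\Xi$ be the space of pairs (past, stack). Give it the metric $\theta^{m/2}$, where $m$ is the number of initial places in which both data agree.

We use Sinai's device \cite[Lemma~1.6]{Bo75}. Let $\xi^\circ$ be $\xi$ with its future replaced by $\alpha_0^\infty$, and put
\[u(\xi)=\sum_{n\ge1}\big(\phi(T^{-n}\xi)-\phi(T^{-n}\xi^\circ)\big).\]
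Then $u$ is bounded, and $\phi+u-u\circ T=\Phi\circ T$, where $\Phi$ is a Lipschitz function on $\Xi$. Define $\Psi$ from $\psi$ in the same way.

A {\bf block} is a word $\bb=w\alpha_i$ with $w$ a Dyck word. Every rising word that ends in an $\alpha$ factors uniquely into blocks. Rising words act on $\Xi$ without expanding distances, and blocks contract by $\theta^{1/2}$. Let $\bb_j$ be the first $j$ letters of $\bb$. On $\Lip(\Xi)$ define
\[\cL_{s,t}f(\eta)=\sum_\bb g_\bb(\eta)f(\bb\cdot\eta),\qquad g_\bb(\eta)=\exp\sum_{j=1}^{|\bb|}(\Phi+t\Psi-s)(\bb_j\cdot\eta).\]
We have $\Lip(\log g_\bb)\le C|\bb|$. By Lem.~\ref{lem:press}(b) and $P_1>P_0$, the sum of the Lipschitz norms of the $g_\bb$ with $|\bb|=n$ decays exponentially, uniformly for $(s,t)$ near $(P_1,0)$. So $\cL_{s,t}$ is analytic there.

Take $s,t$ real, and put $\rho=\rho(s,t)=\lim_n\|\cL^n1\|_\infty^{1/n}$. We have
\[\Lip(\cL^nf)\le\theta^{n/2}\|\cL^n1\|_\infty\Lip(f)+C_n\|f\|_\infty.\]
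By Hennion's theorem \cite{Hn}, such an inequality bounds the essential spectral radius by $\theta^{1/2}\rho$. Every eigenvalue has modulus at most $\rho$, so $\rho$ is the spectral radius. A positive operator whose spectral radius exceeds its essential spectral radius has a non-negative eigenfunction for the spectral radius \cite{Nu}. Thus $\cL f=\rho f$ with $0\ne f\ge0$.

If $f$ vanished at a point, it would vanish at all images of that point under blocks. Then $\rho^nf\le\theta^{n/2}\Lip(f)\|\cL^n1\|_\infty$ for all $n$, which is impossible. So $f>0$, and
\[\mathcal Qg=\cL(fg)/(\rho f)\]
is a Markov operator. Suppose $g$ is real and $\mathcal Qg=g$. The sets where $g$ is maximal and minimal are invariant under all blocks, so they are at distance zero, and $g$ is constant. Since $\mathcal Q$ does not increase the supremum norm, there is no Jordan block. Hence $\rho$ is a simple isolated eigenvalue.

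By perturbation theory this eigenvalue continues analytically. Its eigenfunction stays positive for nearby real parameters, so it remains the spectral radius. Thus $\rho(s,t)$ is analytic.

By Lem.~\ref{lem:press}(a), $\sum_n\cL_{s,t}^n1$ converges for $s>p(t)$ and diverges for $s<p(t)$. Therefore $\rho(p(t),t)=1$.

At $(s,t)=(P_1,0)$, consider the chain that picks $\bb$ with probability $g_\bb(\eta)f(\bb\cdot\eta)/f(\eta)$ and moves to $\bb\cdot\eta$. By simplicity it has a unique stationary law, so the stationary chain is ergodic. Also $\mathbb E|\bb|<\infty$. Concatenate the blocks of the two-sided stationary chain, and let $\mu$ be the normalized tower measure on $X$. It is ergodic and does not depend on $\psi$. The formula for the derivative of a simple eigenvalue gives
\[\partial_s\rho=-\mathbb E|\bb|,\qquad\partial_t\rho=\mathbb E\sum_{j=1}^{|\bb|}\Psi(\bb_j\cdot\eta)=\mathbb E|\bb|\int\psi\,d\mu.\]
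So $p'(0)=\int\psi\,d\mu$ by the implicit function theorem.

The mean height is $1/\mathbb E|\bb|>0$. Every block has positive probability, and every cylinder is visited during some Dyck word. Hence $\mu$ has full support and is carried by regular points. This proves Prop.~\ref{prop:diff} when $P_1>P_0$.

\subsection{Marked words}\label{sec:marked}
From now on $P_1=P_0$. We subtract a constant from $\phi$ so that both vanish. This replaces $K$ by at most $2K+\log2M$. The constants in the proof of Lem.~\ref{lem:bounded} depend only on $M,\theta,K$.

A {\bf marked word} is a pair $(w,t)$ with $w$ a Dyck word and $0\le t\le|w|$. It has {\bf label} $v$ if the first $t$ letters of $w$ act by $\zeta\mapsto v\zeta$. Put $W_s(w,\zeta)=W(w,\zeta)e^{-s|w|}$ and
\[J(v,\zeta)=\sum_{(w,t)\text{ with label }v}W_s(w,\zeta),\qquad G_k(\zeta)=\sum_{|v|=k}J(v,\zeta),\qquad\overline G_k=\sup_\zeta G_k(\zeta).\]
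Let $J^*$ be the part of $J$ that comes from prime words. We need two ways of cutting a marked word.

First, let $(w,t)$ have label $v'v$, with $v'$ non-empty. Cut out the part between the last visit to height $|v|$ before $t$ and the first visit after $t$. This gives a bijection onto the pairs formed by a marked word with label $v$ and a marked prime word with label $v'$. So
\begin{equation}\label{eq:cut1}
J(v'v,\zeta)\asymp J(v,\zeta)J^*(v',v\zeta),\qquad\overline G_{j+k}\le C\,\overline G_j\overline G_k.
\end{equation}

Second, let $(w,t)$ have label $v$, and let $t'\ge t$ be a time with $H_{t'}=l$. Let $j$ be the least height on $[t,t']$. Let $t_1$ and $t_2$ be the first times at height $j$ that are at least $t$ and at least $t'$, respectively. The part between $t_1$ and $t_2$ is a Dyck word, marked by $t'$ at height $l-j$. Deleting it leaves a marked word with label $v$, from which $t_1$ is recovered once $j$ is known. The case $t'<t$ is symmetric. Hence
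\begin{equation}\label{eq:cut2}
\sum_{(w,t)\text{ with label }v}W_s(w,\zeta)\,\#\{t'\colon H_{t'}=l\}\le CJ(v,\zeta)\sum_{j=0}^{\min\{|v|,l\}}\overline G_{l-j}.
\end{equation}

\begin{lemma}[Bounded distortion]\label{lem:bounded}
There is $L_0(M,\theta,K)>0$ such that if $L\le L_0$, then at $s=0$ we have, uniformly in all arguments,
\[\overline G_k\le C,\qquad J(v,\zeta)\asymp J(v,\zeta'),\qquad J(v'v,\zeta)\asymp J(v,\zeta)J(v',v\zeta).\]
Also $J^*(v,\zeta)\asymp J(v,\zeta)$ for non-empty $v$, and
\begin{equation}\label{eq:V}
\sum_{(w,t)\text{ with label }v}W(w,\zeta)V(w)\le CJ(v,\zeta).
\end{equation}
\end{lemma}
\begin{proof}
Let $s>0=P_0$, so that all the sums are finite. Let $D_s(\zeta)$ be the total $W_s$-weight of Dyck words. The total weight of prime words is at most a constant $C$. Otherwise their concatenations would give $D_s(\zeta)=\infty$, by \eqref{eq:mult}.

The prime words are the words $\alpha_iw\beta_i$ with $w$ a Dyck word. So $D_s(i\zeta)\le C$ for $s\le1$, and hence for all $s>0$. This gives $1\le J(\emptyset,\zeta)\le C$. Now \eqref{eq:cut1} with $v$ empty gives $J^*\asymp J$, and then $J(v'v,\zeta)\asymp J(v,\zeta)J(v',v\zeta)$.

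It follows that $G_{mk}(\zeta)\ge(c\inf G_k)^m$. Since $\sum_kG_k(\zeta)<\infty$, we obtain $\inf G_k\le C$.

Put $G(s)=\sup_k\overline G_k$. Multiply \eqref{eq:cut2} by $\theta^l$ and sum over $l$. We find that the mean of $V$ among the marked words with label $v$ is at most $CG(s)$. By \eqref{eq:dist} and Jensen's inequality,
\[J(v,\zeta')\ge c\,e^{-CLG(s)}J(v,\zeta).\]
Together with $\inf G_k\le C$, this gives $G(s)\le C_1e^{C_1LG(s)}$ for a constant $C_1\ge1$.

Take $L_0=1/(3C_1^2)$. Then $G(s)\ne3C_1$, because $e<3$. The function $G$ is convex and finite on $(0,\infty)$, so it is continuous. It tends to $1$ as $s\to\infty$. Therefore $G(s)<3C_1$ for all $s>0$. Letting $s\downarrow0$ proves all the assertions.
\end{proof}

We assume $L\le L_0$ from now on.

\begin{lemma}\label{lem:critical}
At $s=0$ we have $G_k(\zeta)\asymp1$, uniformly in $k$ and $\zeta$.
\end{lemma}
\begin{proof}
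Suppose not. By Lem.~\ref{lem:bounded}, $\inf_k\overline G_k=0$. By \eqref{eq:cut1}, $\overline G_k$ then decays exponentially, so $Y=\sum_k\overline G_k<\infty$.

Restrict all sums to words of length at most $N$, and allow every real $s$. Let $Y_N(s)$ be the resulting value of $\sum_k\overline G_k$. Cutting does not lengthen words, so \eqref{eq:cut2} and the inequality in \eqref{eq:cut1} remain valid. Summing \eqref{eq:cut2} over $l$ and over $|v|=k$ gives
\[|\partial_sG_k(\zeta)|\le C(k+1)\overline G_kY_N\le CY_N\sum_{j=0}^k\overline G_j\overline G_{k-j}.\]
Hence the locally Lipschitz function $Y_N$ satisfies $|Y_N'|\le CY_N^3$ almost everywhere. Since $Y_N(0)\le Y$, there is $\varepsilon>0$ with $Y_N(-\varepsilon)\le2Y$ for all $N$. So $\sup_\zeta\sum_n e^{\varepsilon n}\sum_{\mathcal D_n}W(w,\zeta)<\infty$. This contradicts $P_0=0$.
\end{proof}

\subsection{Insertion: the case $P_1=P_0$}\label{sec:insertion}
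For a Dyck word $w$, let $\iota_w\xi$ be obtained by inserting $w$ just before $\omega_0$, so that $w$ starts at time $0$. This is a homeomorphism of $X$ onto the cylinder $[w]$. We say a finite $T$-invariant measure $\mu$ is {\bf Gibbs} if
\begin{equation}\label{eq:gibbs}
\mu(\iota_wE)\asymp\int_EW(w,\zeta_0)\,d\mu
\end{equation}
uniformly over all Dyck words $w$ and Borel sets $E$. It suffices to check this for cylinders $E$. If a Borel set is invariant under $T$ and under all $\iota_w^{-1}$, then the restriction of a Gibbs measure to it is Gibbs.

\begin{lemma}\label{lem:unique}
There is at most one Gibbs probability measure. It is ergodic, has full support and mean height zero, and is carried by regular points.
\end{lemma}
\begin{proof}
Let $\mu\ne0$ be Gibbs. Measure heights from time $0$. For $k\ge1$, let $U_k$ be the set of points whose height equals $-k$ at some negative time and at some positive time. Taking the nearest such times, we see that $U_k$ is the disjoint union of the sets $T^t[w]$ over the marked prime words with $H_t=k$.

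By \eqref{eq:gibbs} and Lems.~\ref{lem:bounded} and \ref{lem:critical}, $\mu(U_k)\ge c\mu(X)$. The sets $U_k$ decrease, so $U=\bigcap_kU_k$ has positive measure. This holds for every non-zero Gibbs measure. The restriction of $\mu$ to $X\setminus U$ is Gibbs, so it vanishes. Thus $\mu$ is carried by $U$.

Let $\mu,\nu$ be Gibbs probability measures and let $E$ be clopen. For large $k$, each set $T^t[w]$ in the partition of $U_k$ is contained in $E$ or disjoint from it. By \eqref{eq:V}, the sets with $V(w)>R$ have total $\mu$-measure at most $C/R$. By \eqref{eq:dist}, the others satisfy $\mu[w]\le Ce^{LR}\nu[w]$. Hence
\[\mu(E)\le Ce^{LR}\nu(E)+C/R\qquad\text{for all }R>0.\]
This extends to Borel sets, so $\mu\ll\nu$. Thus any two non-zero Gibbs measures are equivalent.

The points $T^{|w|}\iota_w\xi$ and $\xi$ are forward asymptotic. So for continuous $f$ and real $c$, the set $\{\limsup_n\frac1nS_nf>c\}$ is invariant under $T$ and all $\iota_w^{-1}$. The restrictions of $\mu$ to this set and to its complement are Gibbs and mutually singular, so one of them is zero. Hence $\mu$ is ergodic. Equivalent ergodic measures coincide, which proves uniqueness.

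Every cylinder contains a set $T^t[w]$, so the support is full. The mean height is zero by the ergodic theorem, since the height is unbounded below in both directions on $U$.

For regularity it remains to exclude eventually constant stacks. On $U$, such a point has an iterate whose stack is some $i^\infty$. Changing one digit of $i^k$ changes $J$ by a bounded factor, by Lem.~\ref{lem:bounded}. This can be done in $k$ places, so $kJ(i^k,\zeta)\le CG_k(\zeta)\le C$. The partition of $U_k$ now gives $\mu\{\zeta_0=i^\infty\}\le C/k$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:exist}
Each one-sided derivative of $p$ at $0$ equals $\int\psi\,d\mu$ for some Gibbs probability measure $\mu$.
\end{lemma}
\begin{proof}
Let $|t|\le1$ be a point where $p$ is differentiable, and put $\phi_t=\phi+t\psi$. Following Patterson \cite{Pa}, choose a non-decreasing sequence $c_n>0$ with $c_{n+1}/c_n\to1$ such that
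\[\sum_nc_ne^{-sn}\sum_{\xi\in\Fix_{1,n}}e^{S_n\phi_t(\xi)}\delta_\xi\]
has infinite mass at $s=p(t)$. Normalize this measure for $s>p(t)$, and let $\mu^t$ be a weak* limit point as $s\downarrow p(t)$. Each fixed $n$ contributes nothing in the limit. The exponential estimate after Prop.~\ref{prop:diff}, applied at $\phi_t$, gives $\int\psi\,d\mu^t=p'(t)$.

Fix a Dyck word $w$ and a cylinder $E$. Insert $w$ once in every period. For large $n$ this is a bijection from $\Fix_{1,n}\cap E$ onto $\Fix_{1,n+|w|}\cap\iota_wE$. By \eqref{eq:mult},
\[\mu^t(\iota_wE)\asymp e^{-p(t)|w|}\int_EW^t(w,\zeta_0)\,d\mu^t,\]
where $W^t$ is the weight defined by $\phi_t$. The constants do not depend on $t$, $w$ or $E$.

Let $t\to0$ from either side. Then $p(t)\to0$, and by convexity $p'(t)$ tends to the one-sided derivative. Any limit point of $\mu^t$ has the required properties.
\end{proof}

Lems.~\ref{lem:unique} and \ref{lem:exist} complete the proof of Prop.~\ref{prop:diff}.

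\section{Trapping and the failure of equidistribution}\label{sec:counter}
We prove Thm.~\ref{thm:counter}. The potential will come from a reversible random walk on stacks, which is attracted to a Cantor set. We describe this set in Sec.~\ref{sec:towers} and define the potential in Sec.~\ref{sec:pot}. The two assertions of the theorem are proved in Secs.~\ref{sec:many} and \ref{sec:nonconv}.

Let $M=2$, and let $\sigma$ be the doubling map of $\mathbb R/\mathbb Z$. We regard functions on this circle as functions of the stack. Fix $R=10^7$ and $\lambda=2^{500R}$.

\subsection{Towers}\label{sec:towers}
Let $\Gamma$ be the Cantor set of points with binary expansion
\[1\,0^{n_1}\,1\,0^{n_2}\,1\cdots,\qquad n_1\in\{2,3\},\quad n_{i+1}\in\{2n_i,2n_i+1\}.\]
The number $n_i$ determines $i$ and all the earlier gaps. The position of each $1$ is at most five times that of the previous one. So for $\kappa\in\Gamma$, the first two $1$'s of $\sigma^j\kappa$ occur within $25(j+1)$ digits. They determine $j$ and the first $j$ digits of $\kappa$.

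Two expansions without the pattern $11$ that first differ at digit $l$ are at distance at least $2^{-l}/3$. Hence, for $\kappa,\kappa'\in\Gamma$,
\begin{equation}\label{eq:sep}
\dist(\sigma^j\kappa,\sigma^{j'}\kappa')<\tfrac132^{-25(j+1)}\ \Longrightarrow\ j=j'\text{, and $\kappa,\kappa'$ share their first $j$ digits.}
\end{equation}

Let $N_j$ be the closed neighborhood of $\sigma^j\Gamma$ of radius $r_j=2^{-60(j+1)}$, and put $N=\bigcup_jN_j$. Since $4r_j<\frac132^{-25(j+2)}$, \eqref{eq:sep} gives the following.
\begin{itemize}
\item[$\circ$] The sets $N_j$ are pairwise disjoint.
\item[$\circ$] Every point has at most one $\sigma$-preimage in $N$.
\item[$\circ$] A point of $N_0$ has no preimage in $N$. A point of $N_j$ with $j\ge1$ has one, and it lies in $N_{j-1}$.
\end{itemize}
Going back through these preimages, we write each $z\in N_j$ as $\sigma^jw$ with $w\in N_0$. Put $\Delta(w)=\dist(w,\Gamma)$. Then $\dist(z,\sigma^j\Gamma)=2^j\Delta(w)$.

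Let $\ell=\ell(w)$ be the largest $j$ with $2^j\Delta(w)\le r_j$. It is infinite for $w\in\Gamma$, and otherwise
\begin{equation}\label{eq:ell}
2^{-61\ell-121}<\Delta(w)\le2^{-61\ell-60}.
\end{equation}
For finite $\ell$, the {\bf tower} of $w$ is $(\sigma^{\ell+1}w,\dots,\sigma w,w)$. Its {\bf base} $\sigma^{\ell+1}w$ lies outside $N$. Distinct towers are disjoint.

Split $N_0$ into two disjoint closed halves $N^0$ and $N^1$, near the points of $\Gamma$ with $n_1=2$ and $n_1=3$. For $i\ge1$ put $L_i=(i+60)!$. Let the expansion of $w_i$ consist of the first $L_i$ digits of a point of $\Gamma\cap N^{i\bmod2}$, followed by $(01)^\infty$. The pattern $101$ does not occur in $\Gamma$, so $2^{-L_i-6}\le\Delta(w_i)\le2^{-L_i}$. On $N_0$ define the Lipschitz function
\[d(w)=\min\big\{\Delta(w),\ \Delta(w)^R+\dist(w,\{w_1,w_2,\dots\})\big\}.\]
Then $\Delta^R\le d\le\Delta$. By \eqref{eq:ell},
\begin{equation}\label{eq:d}
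4/d(w)^2\le\lambda^{(\ell(w)+1)/2}.
\end{equation}

\subsection{Construction of the potential}\label{sec:pot}
For $w\in N_0$ and $d=d(w)$, put $Q_j=1+(\lambda-1)/(1+d\lambda^j)$. This is non-increasing in $j$, and direct computation gives
\begin{equation}\label{eq:Q}
Q_{j+1}(\lambda+1-Q_j)=\lambda,\qquad\prod_{i=1}^jQ_i=\frac{\lambda^j(1+d)}{1+d\lambda^j}\le\frac2d.
\end{equation}
Let $q=1$ outside $N$. For $j\le\ell(w)$ let
\[q(\sigma^jw)=1+(Q_j-1)\min\{1,\ 2-2^{j+1}\Delta(w)/r_j\}.\]
Note that $q(\sigma^jw)=Q_j$ for $j<\ell(w)$. If $z',z''$ are the two preimages of $z$, put
\[\bar q(z)=\lambda+2-q(z')-q(z''),\qquad c(z)=\frac{\sqrt{q(z)\bar q(z)}}{\lambda+2}.\]
We have $1\le q,\bar q\le\lambda$. Define $\phi=\log c((z+i)/2)$ on $A_i$ and $\phi=\log c(z)$ on $B_i$. Each step joins a stack to its shift, and $\phi$ is $\log c$ of the upper stack. In particular $\phi^*=\phi$.

\begin{lemma}
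The function $\log c$ is Lipschitz.
\end{lemma}
\begin{proof}
Let $f_j=(q-1)1_{N_j}$, which is continuous, and put $\tilde f_j(z)=f_j(z')+f_j(z'')$. The product $f_i\tilde f_j$ vanishes unless $i=j+1$. Hence
\[q\bar q=\lambda+\lambda f_0+\sum_{j\ge0}g_j,\qquad g_j=(1+f_{j+1})(\lambda-\tilde f_j)-\lambda.\]
The function $f_0$ is Lipschitz. By \eqref{eq:Q}, $g_j$ vanishes within distance $r_{j+1}/2$ of $\sigma^{j+1}\Gamma$.

On the rest of its support, the corresponding $w$ satisfies $\Delta(w)\ge2^{-122(j+1)}$. We have $Q_j-1\le\lambda^{1-j}/d$ and $|\partial Q_j/\partial d|\le\lambda^{1-j}/d^2$. The cutoffs have Lipschitz constants at most $2/r_{j+1}$. Therefore
\[\Lip(g_j)\le C\lambda^{-j}2^{(244R+60)j},\]
which is summable. Finally $q\bar q\ge1$.
\end{proof}

The pairs (stack, height) that can be reached from a given pair form a tree. Each vertex $z$ has two vertices above it, and one vertex $\sigma z$ below it. Consider the walk that moves up to $z'$ with probability $q(z')/(\lambda+2)$, and down from $z$ with probability $\bar q(z)/(\lambda+2)$. It is reversible with respect to the measure $m$ given by
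\[m(z)/m(\sigma z)=\varrho(z):=q(z)/\bar q(z)\ge1/\lambda.\]
The two transition probabilities along the edge below $z$ have product $c(z)^2$. So a path $z_0,\dots,z_n$ has weight
\begin{equation}\label{eq:rev}
e^{S_n\phi}=\sqrt{m(z_n)/m(z_0)}\cdot\mathbb P_{z_n}(\text{the reversed path}).
\end{equation}
Reversibility also gives $\mathbb P_z(\text{the walk is at $z'$ at time }t)\le m(z')/m(z)$.

\begin{lemma}\label{lem:decay}
Let $z_0,\dots,z_k$ be an upward path with $z_1\notin N$. Then $m(z_k)\le\lambda^{-k/4}m(z_0)$.
\end{lemma}
\begin{proof}
The sequence $z_1,\dots,z_k$ splits into initial parts of towers and single vertices outside all towers. At the latter, $\varrho=1/\lambda$.

In a tower we have $\varrho(w)\le1$, and $\varrho(\sigma^jw)\le Q_j^2/\lambda$ for $1\le j\le\ell+1$. By \eqref{eq:d} and \eqref{eq:Q}, these $\ell+1$ bounds have geometric mean at most $\lambda^{-1/2}$. They are non-increasing in $j$, so the same is true of any part that starts at the base. Including the top $w$ at most doubles the number of steps.
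\end{proof}

\subsection{Uncountably many equilibrium states}\label{sec:many}
Let $\kappa\in\Gamma$. Then $\varrho(\kappa)=1$ and $\varrho(\sigma^j\kappa)=\lambda$ for $j\ge1$. Every other vertex in the tree of $\kappa$ is reached from this ray by a path as in Lem.~\ref{lem:decay}. So $m(z)\le\lambda^{1-k/4}m(\kappa)$ at distance $k$ from $\kappa$, and $\sum_z\sqrt{m(z)}<\infty$.

By \eqref{eq:rev}, the sums $\sum_{\mathcal R_n}W(\cdot,\kappa)$ are bounded. Hence $P_1\le0$. Also $P_2=P_1$, since $\phi^*=\phi$.

The walk on this tree is positive recurrent, and distinct vertices carry distinct stacks. Its stationary law is therefore an ergodic $T$-invariant measure $\nu_\kappa$, carried by regular points. Its entropy is minus the mean logarithm of the transition probability. By reversibility, that mean logarithm equals $\int\phi\,d\nu_\kappa$. So $h(\nu_\kappa)+\int\phi\,d\nu_\kappa=0$.

It follows that $P_1=P_2=0$, and each $\nu_\kappa$ projects to an equilibrium state. By \eqref{eq:sep}, different points of $\Gamma$ have trees with disjoint sets of stacks. So these equilibrium states are distinct.

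\subsection{Non-convergence}\label{sec:nonconv}
Let $i$ be large, and put
\[n'=\lfloor1/(16\lambda d(w_i))\rfloor,\qquad n=2n'+2L_i+2.\]
Then $\log_2n=RL_i+O(1)$. Let $N'$ be the half of $N_0$ that does not contain $w_i$. We show that at period $n$ the orbits avoid $N'$ most of the time, because it is much cheaper to wait near $w_i$.

\begin{lemma}\label{lem:low}
For large $i$ we have $Z_{1,n}\ge\lambda^{-5(\log_2n)/R}$.
\end{lemma}
\begin{proof}
Write $w=w_i$, $d=d(w)$ and $\ell=\ell(w)\le L_i-2$. Let $j$ be the largest integer with $d\lambda^j\le1$. By \eqref{eq:d}, $j<\ell$. By \eqref{eq:Q},
\[\frac{m(w)}{m(\sigma^{j+1}w)}=\frac{Q_0}\lambda\prod_{l=1}^j\frac{Q_l^2}\lambda\ge\frac{\lambda^j}8\ge\frac1{8\lambda d}.\]
So with probability at least $\frac12$, the walk from $w$ avoids $\sigma^{j+1}w$ up to time $n'$. It then stays in the set $S$ of vertices at or above the base of the tower. By Lem.~\ref{lem:decay},
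\[m(S)\le m(\sigma^{\ell+2}w)\le\lambda^{\ell+2}m(w).\]
By reversibility and the Cauchy--Schwarz inequality, the probability of being at $w$ at time $2n'$ is at least $m(w)/(4m(S))\ge\lambda^{-L_i}/4$. By \eqref{eq:rev}, this probability is the total weight of the loops of length $2n'$ at $w$.

Start from the stack $(01)^\infty$. Push $L_i$ digits to reach $w$, follow such a loop, pop the $L_i$ digits, and push $1$ and then $0$. This gives distinct regular points of $\Fix_{1,n}$. Their total weight is at least $(\lambda+2)^{-2L_i-2}\lambda^{-L_i}/4\ge\lambda^{-4L_i}$.
\end{proof}

\begin{lemma}\label{lem:up}
Put $\Lambda=(\log_2n)/700$. For large $i$, the points of $\Fix_{1,n}$ that visit $N'$ at least $n/10$ times in a period have total weight at most $Cn^2\lambda^{-\Lambda/1600}$.
\end{lemma}
\begin{proof}
We say $w\in N'$ is {\bf deep} if $d(w)<n^{-1/10}$, and {\bf shallow} otherwise. We claim that a deep point has $\Delta(w)\le2n^{-1/10}$, and hence $\ell(w)\ge\Lambda$ by \eqref{eq:ell}.

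Suppose $\Delta(w)\ge n^{-1/10}$. Then $\Delta(w)^R<n^{-1/10}$, and $w$ is within $n^{-1/10}$ of some $w_j$. Here $j\ne i$, since $w_i$ lies in the other half. If $j<i$, then $\Delta(w)^R\ge2^{-R(L_{i-1}+7)}>n^{-1/10}$, a contradiction. So $j>i$, and the claim follows.

Shift each periodic point so that its word is rising. Its path then goes from a vertex $o$ to a vertex $o'$ that is $H$ levels higher. Both carry a stack $v^\infty$ with $|v|=H$. Not all the points of the cycle of $v^\infty$ lie in $N$, since $\sigma$ raises the index of $N_j$. We apply Lem.~\ref{lem:decay} from such a point, at most $H-1$ levels below $o$. Using also $\varrho\ge1/\lambda$, we get
\begin{equation}\label{eq:axis}
m(o')\le\lambda^{-H/4}m(o),\qquad m(z)\le\lambda^{2H-k/4}m(o')\quad\text{if $z$ is $k$ levels above }o.
\end{equation}
By \eqref{eq:rev}, the weight in question is at most $n\sum_v\lambda^{-|v|/8}\mathbb P_{o'}(E_v)$. Here $E_v$ is the event that the walk stays at or above $o$, is at $o$ at time $n$, and visits $N'$ at least $n/10$ times before then.

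The terms with $H\ge\Lambda/100$ contribute at most $2n\lambda^{-\Lambda/1600}$. Let $H<\Lambda/100$. For a deep vertex $w$ above $o$, the stacks $\sigma^jw$ with $j\le\ell(w)$ are distinct. At most $H$ of them belong to the cycle. So $w$ is at least $\Lambda-H$ levels above $o$. By \eqref{eq:axis}, the probability of visiting such a vertex is at most
\[(n+1)\lambda^{2H}\sum_{k\ge\Lambda-H}2^k\lambda^{-k/4}\le4n\lambda^{-\Lambda/10}.\]

It remains to treat $n/10$ visits to shallow points. For $z$ in the tower of a shallow point $w$, put
\[u(z)=\frac{(\lambda+2)\,m(w)}{\bar q(z)\,m(z)},\]
and put $u=0$ elsewhere. By \eqref{eq:Q}, $u\le4(\lambda+2)/d(w)^2\le Cn^{1/5}$. Give the walk the score $u(z')$ when it moves up to $z'$, and the score $-u(z)$ when it moves down from $z$.

By reversibility, each move from $z$ that involves the tower of $w$ contributes $\pm m(w)/m(z)$ to the expected score. Within a tower these contributions cancel, except for $-1$ at $w$. A move up to a base contributes at most $\lambda^{-1/2}$, by Lem.~\ref{lem:decay}. So the expected score at $z$ is at most
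\[-1_{\{z\text{ is shallow}\}}+2\lambda^{-1/2}.\]

The total score of a path from $o'$ to $o$ is minus a sum of $H$ values of $u$. It is therefore at least $-C\Lambda n^{1/5}$. Subtracting the expected scores gives a martingale with increments $O(n^{1/5})$. On the remaining part of $E_v$, this martingale is at least $n/20$ at time $n$. By Azuma's inequality, that has probability at most $e^{-cn^{3/5}}$. Summing over $v$ proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Thm.~\ref{thm:counter}]
By the choice of $R$ and $\lambda$, the bound in Lem.~\ref{lem:up} is $o(1)$ times that in Lem.~\ref{lem:low}. Hence $\mu_{1,n}\{z\in N'\}\le\frac1{10}+o(1)$ along our sequence of periods. The set $N'$ alternates between $N^0$ and $N^1$. So if the $z$-marginals of $\mu_{1,n}$ converge, the limit gives mass at most $\frac15$ to the interior of $N_0$.

Let $\hat\mu$ be a limit point on $X$ of the lifts of $\mu_{1,n}$. There are at most $4^n$ points in $\Fix_{1,n}$, so
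\[\log Z_{1,n}\le n\log4+n\int\phi\,d\mu_{1,n}.\]
Since $P_1=0$, we get $\int\phi\,d\hat\mu\ge-\log4$. Now $c\le1$ everywhere. Outside the interior of $N_0$ we have $q\bar q\le\lambda$, and so $c\le\lambda^{-1/2}$. Therefore the upper stack of the step at time $0$ lies in the interior of $N_0$ with $\hat\mu$-probability at least $\frac12$. That stack is $\zeta_0$ or $\zeta_1$. By invariance, $\zeta_0$ lies in the interior of $N_0$ with probability at least $\frac14$, a contradiction.

Thus the $z$-marginals of $\mu_{1,n}$ do not converge. Since $\phi^*=\phi$, the measures $\mu_{2,n}$ have the same $z$-marginals.
\end{proof}

\end{document}
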